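\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ms}{\mu_{sympl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Local symplectic algebra of arbitrary curves]{Local symplectic algebra of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all curve singularities that carry a symplectic structure without moduli, in any dimension and with any number of branches. They are the quasi-homogeneous plane curves and the space curves obtained from them by one step of normalization. The irreducible ones are $(t^p,t^q)$ and $(t^p,t^q,t^{pq-p-q})$. We also find all curves which, like Arnold's $A_{2k}$, split into finitely many symplectic singularities. Finally we give a criterion of simplicity. It shows that simple symplectic singularities of curves are stably simple, and that a curve has a simple symplectic embedding exactly when it has finite Cohen--Macaulay type. The tool is the class of the Liouville form in $\Omega^1/d\cO$, which is a complete invariant without any assumption of quasi-homogeneity.
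\end{abstract}

\maketitle

\section{Introduction}

This paper concerns germs at $0$ of reduced complex analytic curves in a symplectic space $(\C^{2n},\omega)$. Two such germs are {\bf symplectically equivalent} if a germ of a symplectomorphism maps one onto the other. The {\bf symplectic multiplicity} $\ms$ of a curve is the codimension of its symplectic orbit in its orbit under all diffeomorphisms (all maps are holomorphic). We call $\omega$ {\bf stable} on the curve if $\ms=0$. In that case every nearby symplectic form is taken to $\omega$ by a diffeomorphism preserving the curve.

V. I. Arnold \cite{A} found that the singularity $A_{2k}$ splits into $2k+1$ symplectic classes, and he asked for a description of such invariants through the local algebra of the curve. Curves in the symplectic plane were studied by G. Ishikawa and S. Janeczko \cite{IJ}. P. A. Kolgushkin \cite{K} listed the stably simple multigerms. W. Domitrz, S. Janeczko and M. Zhitomirskii \cite{DJZ} reduced the quasi-homogeneous case to the classification of algebraic restrictions of $\omega$. Domitrz \cite{D} proved that for a curve these form a finite dimensional space, and classified them for three semigroups. Further curves were treated in the same way, for instance in \cite{DT} and \cite{LDW}.

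These works leave two basic questions: which curves have symplectic moduli at all, and how far does Arnold's finite picture extend? For $n=1$ the first question is answered by the theorems of A. N. Varchenko \cite{V} and K. Saito \cite{S}: the form is stable exactly when the curve is quasi-homogeneous. This criterion fails in higher dimensions. By \cite{D}, the curve $(t^3,t^5,t^7)$ has a stable form and $(t^3,t^7,t^8)$ has none. We answer both questions for all curves.

For an analytic local algebra $R$ with maximal ideal $\m$ put
$$H(R)=\Omega^1_R/dR,\qquad V=\m/\m^2 .$$
The formula $[g\,dh]\mapsto g\wedge h$, for $g,h\in\m$, defines a surjection $H(R)\to\Lambda^2V$. The {\bf rank} of a class is the rank of its image. If $R$ is the local algebra of a subspace $X$ of $(\C^{2n},\omega)$ and $\omega=d\alpha$, then $\lambda=[\alpha]\in H(R)$ does not depend on $\alpha$. We call it the {\bf Liouville class} of $X$.

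\begin{thmm}\label{Darboux}
Let $X,X'$ be germs of analytic subspaces of $(\C^{2n},\omega)$. An isomorphism of their local algebras is induced by a symplectomorphism if and only if it maps one Liouville class to the other. A pair $(R,\lambda)$ occurs in $\C^{2n}$ if and only if $\rank\lambda\ge 2(\dim V-n)$.
\end{thmm}

Theorem \ref{Darboux} is a tool, and its proof follows \cite{DJZ}. There an arbitrary set is given two invariants, the algebraic restriction and an additional cohomology class. The Liouville class combines them into one intrinsic object. For Lagrangian varieties a class of this kind goes back to A. B. Givental \cite{Gi}.

Let $P=\C\{x,y\}/(F)$ be a reduced plane curve of multiplicity at least $3$, with maximal ideal $\n$. The first step of its normalization is the ring $P^+=\{h:\ h\n\subset\n\}$ of fractions. If $F=ax^2+bxy+cy^2$ with $a,b,c$ vanishing at $0$, then $P^+$ is the local algebra of the space curve
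\begin{equation}\label{plus}
xw=cy,\qquad y(w+b)=-ax,\qquad w(w+b)=-ac .
\end{equation}
Our main result is the following.

\begin{thmm}\label{main}
Let $C\subset\C^{2n}$ be a singular curve with local algebra $R$. The following conditions are equivalent.
\begin{enumerate}
\item Some symplectic form on $\C^{2n}$ is stable on $C$.
\item The group $\Aut R$ has an open orbit in the space $\Lambda^2V$ of skew forms on the Zariski tangent space of $C$.
\item $R=P$ or $R=P^+$ for a quasi-homogeneous plane curve $P$, of multiplicity at least $3$ in the second case.
\end{enumerate}
When they hold, the stable forms are those equivalent to a form with Liouville class $[x\,dy]$.
\end{thmm}

Thus every symplectic form has moduli on a curve that is not quasi-homogeneous, and on a curve of embedding dimension at least $4$. A singular irreducible curve has a stable form if and only if it is monomial and its semigroup is generated by two numbers $p,q$, or by $p,q$ and their Frobenius number $pq-p-q$.

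Let $A_k\vee L$ denote the union of the curve $\{y^2=x^{k+1},\ z=0\}$ and the $z$-axis. Its algebra is $D_{k+3}^+$.

\begin{thmm}\label{finite}
Let $n\ge3$ and let $C\subset \C^{2n}$ be a singular curve. The curves diffeomorphic to $C$ fall into finitely many symplectic classes if and only if $C$ is $A_k$, $A_k\vee L$ $(k\geq 1)$, or $(t^3,t^4,t^5)$. The classes are listed in rows 1--4 of Table \ref{tab}.
\end{thmm}

Finiteness for $A_k$ and $(t^3,t^4,t^5)$ is known from \cite{A}, \cite{DJZ} and \cite{D}. The point of Theorem \ref{finite} is that the list is complete.

Let $f=(f_1,\dots,f_r)$ be the normalization of $C$, let $m_i$ be the order of $f_i$, and let $e=\sum m_i$ be the multiplicity. The {\bf osculating space} of $C$ is spanned by the Taylor coefficients of the $f_i$ of orders $j$ with $m_i\le j<2m_i$. The curve is {\bf simple} if some neighbourhood of $f$, in the jet topology on multigerms with $r$ branches through $0$, meets only finitely many symplectic classes. It is {\bf stably simple} if this remains true in every larger symplectic space.

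\begin{thmm}\label{simple}
A curve in $(\C^{2n},\omega)$ is simple if and only if $e\le 2$, or $e=3$ and its osculating space is either $3$-dimensional or a symplectic plane. In particular every simple curve is stably simple. A curve has a simple symplectic embedding if and only if it has finite Cohen--Macaulay type.
\end{thmm}

The stably simple curves were found in \cite{K}. Theorem \ref{simple} adds the intrinsic criterion and shows that there are no further simple curves in any dimension.

Theorem \ref{Darboux} is proved in Section \ref{class}. In Section \ref{action} we study the action of $\Aut R$ on $H(R)$. There we also treat two matters left open in \cite{D}: the symplectic multiplicity of curves that are not quasi-homogeneous, and the dimension of the space of algebraic restrictions for an arbitrary semigroup. Theorem \ref{main} is proved in Sections \ref{plane} and \ref{proof}, Theorem \ref{finite} in Section \ref{fin}, and Theorem \ref{simple} in Section \ref{sim}. We work over $\C$ only. For curves outside our lists the classification is reduced to the orbits of a solvable linear group, which we do not enumerate.

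\section{The Liouville class}\label{class}

Let $\cO$ and $\Omega^k$ denote the germs of functions and of $k$-forms on the ambient space. For $R=\cO/I$ the modules
$$\Omega^k_R=\Omega^k/(I\Omega^k+dI\wedge\Omega^{k-1})$$
depend only on $R$. When $I$ is the ideal of a curve, their elements are the algebraic restrictions of \cite{DJZ}. Since $g\,dh=d(gh)-h\,dg$, we have
\begin{equation}\label{H}
H(R)=\Omega^1/(I\Omega^1+d\cO).
\end{equation}
The image of $[\alpha]$ in $\Lambda^2V$ is the restriction of $d\alpha(0)$ to the Zariski tangent space $V^*$.

\begin{proof}[Proof of Theorem \ref{Darboux}]
A symplectomorphism clearly preserves the Liouville class. Conversely, an isomorphism of the local algebras lifts to a diffeomorphism of $(\C^{2n},0)$. So we may assume that $X=X'$ and that $\omega_0,\omega_1$ are symplectic forms with the same class in $H(R)$. We must take one form to the other by a diffeomorphism inducing the identity on $R$.

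Choose coordinates $(u,v)$ such that the $v_j$ lie in $I$ and $\{v=0\}$ is the Zariski tangent space. The forms $\omega_0(0)$ and $\omega_1(0)$ agree on this subspace. By Witt's theorem there is a linear map, equal to the identity on $\{v=0\}$, which pulls $\omega_1(0)$ back to $\omega_0(0)$. It changes the coordinates by elements of $I$, so it induces the identity on $R$. Hence we may assume $\omega_0(0)=\omega_1(0)$.

By \eqref{H}, $\omega_1-\omega_0=d\beta$ with $\beta\in I\Omega^1$. The forms $\omega_t=\omega_0+t\,d\beta$ are symplectic. The vector field $X_t$ defined by $i_{X_t}\omega_t=-\beta$ has coefficients in $I$. Its flow $\Phi_t$ therefore fixes $0$, preserves $I$ and induces the identity on $R$. Moreover $\Phi_t^*\omega_t=\omega_0$. This proves the first statement.

Put $m=\dim V$. A subspace of dimension $m$ in a symplectic $2n$-space has rank at least $2(m-n)$, so the rank condition is necessary. Conversely, present $R$ as a quotient of $\C\{u_1,\dots,u_m\}$ and let $\lambda=[\alpha]$ have rank $2\rho\ge 2(m-n)$. We may assume that $d\alpha(0)=\sum_{i\le\rho}du_{2i-1}\wedge du_{2i}$. Add variables $v_j$ for $2\rho<j\le m$, and $n-m+\rho$ further pairs $p_i,q_i$. The differential of
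$$\alpha+\sum v_j\,du_j+\sum p_i\,dq_i$$
is a symplectic form in $2n$ variables. On $\{v=p=q=0\}$ this $1$-form restricts to $\alpha$.
\end{proof}

From now on $R$ is the local algebra of a reduced singular curve, $\bar R=\prod_i\C\{t_i\}$ is its normalization and $K$ is its total ring of fractions. Let $T$ be the kernel of $\Omega^1_R\to\Omega^1_{\bar R}$, and let $R\,dR$ be the image.

\begin{prop}\label{fd}
There is an exact sequence
$$0\to T\to H(R)\to R\,dR/dR\to0 .$$
The space $H(R)$ is finite dimensional, and $H(R)=H(R/\m^N)$ for large $N$.
\end{prop}

\begin{proof}
A function on $C$ whose differential vanishes on every branch is constant. Hence $T\cap dR=0$, which gives the sequence. The module $T$ is supported at $0$, so it has finite length. The space $R\,dR/dR$ lies in $d\bar R/dR$, which is finite dimensional.

By the Artin--Rees lemma, $\m^k\Omega^1_R\cap T=0$ for some $k$. Let $\theta\in\m^N\Omega^1_R$ with $N$ large. The pullback of $\theta$ to $\bar R$ equals $dg$ with $g\in\m^{k+1}$, because $\m^{k+1}$ contains all functions on the normalization of sufficiently high order. Then $\theta-dg\in\m^k\Omega^1_R\cap T=0$. So $\m^N\Omega^1_R\subset dR$.
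\end{proof}

The map $d$ sends $H(R)$ onto the space of algebraic restrictions of closed $2$-forms. So Proposition \ref{fd} contains the finiteness theorem of \cite{D}. The image of $\lambda$ in $R\,dR/dR$ is the action $\int p\,dq$ along the curve, taken modulo $R$ and constants.

\section{The action of diffeomorphisms preserving a curve}\label{action}

Write $H=H(R)$. Fix $\fc=\m^N\bar R$ with $N$ so large that $\fc\subset\m^2$ and $H=H(R/\fc)$. The automorphisms of $R$ that preserve every branch form a subgroup of finite index. They are the reparameterizations $t_i\mapsto\varphi_i(t_i)$ which preserve $R$, and this condition depends only on the action on $\bar R/\fc$. So they act on $H$ through a closed subgroup of $\prod_i\Aut(\C[t_i]/(t_i^{Nm_i}))$. Let $G$ be the identity component of this subgroup. Every orbit of $\Aut R$ in $H$ is a finite union of $G$-orbits.

The group $G$ is connected and solvable. We use the standard facts on such groups \cite{Bo}. We have $G=U\rtimes\T$, where $U$ is unipotent and $\T$ is a maximal torus. After a change of the parameters, $\T$ acts by scaling the $t_i$. The Lie algebra of $G$ is the image of
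$$\cD=\Big\{D=\sum_i h_it_i\frac{\partial}{\partial t_i}:\ h_i\in\C\{t_i\},\ D(R)\subset R\Big\}.$$
The Lie algebra $\fu$ of $U$ comes from the fields with all $h_i(0)=0$. The elements of $\cD$ are the lifts of the vector fields which are tangent to $C$ and vanish at $0$. By the Cartan formula,
\begin{equation}\label{Lie}
\cL_D\lambda=[i_D\omega].
\end{equation}

The symplectic multiplicity is the dimension of the space of vector fields modulo the Hamiltonian ones and those tangent to $C$. Contract with $\omega$ and use \eqref{H}. We find that $\ms=\dim H/\cL_{\cD}\lambda$, which is the codimension of the orbit $G\lambda$ in $H$.

\begin{prop}\label{mult}
For every curve,
$$\ms=\dim(R\,dR/dR)+\dim\big(T/\{i_D\omega:\ D\in\cD\}\big).$$
Suppose that $C=\{F=0\}$ lies in a smooth surface on which $\omega$ restricts to $g\,dx\wedge dy$. Let $\mu$ and $\tau$ be the Milnor and Tjurina numbers of $F$. Then
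$$\ms=\mu-\tau+\dim\C\{x,y\}/(g,F,F_x,F_y).$$
\end{prop}

\begin{proof}
A $2$-form pulls back to zero on the normalization, so $i_D\omega\in T$. The first formula now follows from Proposition \ref{fd} and \eqref{Lie}.

For a plane curve $\dim H=\mu$ by \cite{Gr}. The form $i_D(dx\wedge dy)$ represents an element of $T$ exactly when $DF=hF$ for some $h$. Hence $\cL_{\cD}\lambda=gT$. Put $\mathfrak j=(F_x,F_y)$. The map $D\mapsto h$ identifies $T$ with $(\mathfrak j:F)/\mathfrak j$. Since $\C\{x,y\}/\mathfrak j$ is Gorenstein, this module is dual to $\C\{x,y\}/(F,\mathfrak j)$. Therefore $\dim gT=\tau-\dim\C\{x,y\}/(g,F,\mathfrak j)$.
\end{proof}

For $g=1$ the second formula is the one of \cite{V}; for quasi-homogeneous $F$ compare \cite{DJZ}. It applies to the curve $(t^3,t^7+t^8)$, which is excluded in \cite{D} and has $\mu-\tau=1$.

We call $R$ {\bf quasi-homogeneous} if, for suitable parameters and positive integers $k_i$, the field $E=\sum k_it_i\,\partial/\partial t_i$ preserves $R$. This is equivalent to the usual definition. The degree of a homogeneous element $g$ is denoted by $|g|$. The next lemma is well known.

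\begin{lem}\label{der}
If $R$ is quasi-homogeneous, then $\cD=\{hE:\ h\in K,\ h\m\subset\m\}$.
\end{lem}

\begin{proof}
Every element of $\cD$ has the form $hE$ with $h\in\bar R$, and every $h\in K$ with $h\m\subset\m$ lies in $\bar R$. The operator $E$ is invertible on $\fc$ and on $\m/\fc$, so $E(R)=\m$. Thus $hE$ preserves $R$ if and only if $h\m\subset\m$.
\end{proof}

\begin{lem}\label{split}
The branches of $C$ can be divided into $s\ge\dim\T$ groups so that
$$\m=\m_1\oplus\dots\oplus\m_s,$$
where $\m_j$ consists of the elements supported on the $j$-th group. For each $j$, one of the following holds for $R_j=\C\oplus\m_j$:
\begin{enumerate}
\item $R_j$ is quasi-homogeneous, $\T$ acts on it through its grading, and $\fu$ strictly raises degrees;
\item $R_j$ is singular and $\T$ acts on it trivially.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\T$ scale $t_i$ by the character $\chi_i$. Put two branches in the same group if their characters are both trivial, or are positive rational multiples of each other. The ideal $\m$ is spanned by $\fc$ and by weight vectors. A weight vector in $\m$ has no constant terms, so it is supported on one group. This gives the decomposition.

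On a group with nontrivial characters we have $\chi_i=k_i\chi$ for one character $\chi$ and positive integers $k_i$. This gives (1), and also $\dim\T\le s$. If the group with trivial characters were a single smooth branch, the scalings of that branch would enlarge $\T$. This gives (2).
\end{proof}

We write $V_j=\m_j/\m_j^2$. Then $V=\bigoplus V_j$, and $G$ preserves each $V_j$ because it preserves each branch. For a finite dimensional $G$-module $M$ put $M_U=M/\fu M$. If $M\ne0$, then $M_U\ne0$.

\begin{lem}\label{open}
Suppose that $G$ has an open orbit in $M$. Then the weights of $\T$ on $M_U$, counted with multiplicity, are linearly independent. In particular $\dim M_U\le\dim\T$. If equality holds, the open orbit consists of all vectors whose image in $M_U$ has no zero weight component.
\end{lem}

\begin{proof}
The group $U$ acts trivially on $M_U$, so $\T$ has an open orbit there. This gives the first two statements. Assume equality and let $v$ lie in the open orbit. Then
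$$\dim Uv\ge\dim M-\dim\T=\dim\fu M .$$
Orbits of unipotent groups in affine space are closed, and $Uv\subset v+\fu M$. Hence $Uv=v+\fu M$. Finally, $\T$ is transitive on the vectors of $M_U$ with no zero component.
\end{proof}

\subsection{Remarks on curves with an arbitrary semigroup}
For a quasi-homogeneous curve the formula $\cL_E=d\,i_E+i_E\,d$ shows that $d$ is injective on $H$. So $H$ is the space of algebraic restrictions of closed $2$-forms. Its dimension can be read off the semigroup, in the manner of Buchweitz's formula for deformations of monomial curves \cite{Bu}.

\begin{prop}\label{semigroup}
Let $C=(t^{a_1},\dots,t^{a_k})$, where $a_1<\dots<a_k$ are relatively prime with Frobenius number $\mathrm g$. Let $Z_d$ be the set of $u\in\mathbb Z_{\ge0}^k$ with $\sum u_ia_i=d$. Let $S_d$ be the set of indices $i$ such that $u_i>0$ for some $u\in Z_d$. Then the part of $H$ of degree $d$ has dimension
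$$\dim H_d=\#S_d-\rank Z_d ,$$
and $H_d=0$ for $d>\mathrm g+a_1a_k$.
\end{prop}

\begin{proof}
In degree $d$ the space $\Omega^1/I\Omega^1=\bigoplus R\,dx_i$ has the basis $\theta_i=t^{d-a_i}dx_i$, $i\in S_d$. The image of $d\cO$ is spanned by the forms $d(x^u)=\sum u_i\theta_i$ with $u\in Z_d$. Now apply \eqref{H}.

If $d>\mathrm g+a_1a_k$, then some $u\in Z_d$ has $u_1\ge a_k$. For every $j>1$ the vector $u-a_je_1+a_1e_j$ also lies in $Z_d$. So $\rank Z_d=k$.
\end{proof}

For the semigroups $(3,4,5)$ and $(4,5,6,7)$ this gives the dimensions $5$ and $9$ found in \cite{D} and \cite{LDW}.

\section{Plane curves and the curves $P^+$}\label{plane}

Let $P=\C\{x,y\}/(F)$ be reduced and singular, with maximal ideal $\n$. Since $P$ is Gorenstein, $K/P$ is an injective $P$-module with one-dimensional socle.

\begin{lem}\label{P+}
Let $F=ax^2+bxy+cy^2$, where $a,b,c$ vanish at $0$. Then $P^+=P\oplus\C w$, where $w$ satisfies \eqref{plus}. The ring $P^+$ is local with maximal ideal $\m=\n\oplus\C w$, and $\m^2=\n^2$. It is the only ring in $K$ that contains $P$ with colength $1$. If $F$ is quasi-homogeneous, then so is $P^+$, and $w$ can be taken homogeneous.
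\end{lem}

\begin{proof}
On each branch one of $x,y$ is nonzero. The equations $xw=cy$ and $yw=-ax-by$ are compatible because $F=0$, so they define $w\in K$. Both $x$ and $y$ annihilate $w^2+bw+ac$, which gives the third equation in \eqref{plus}.

Suppose that $w\in P$. Then in $\C\{x,y\}$ we would have $xw-cy=uF$ and $yw+ax+by=vF$. This gives $F=(xv-yu)F$, which is absurd. So $w$ spans the socle of $K/P$. Consequently $P\oplus\C w$ equals $P^+$, and every extension of colength $1$ coincides with it.

By \eqref{plus} we have $w\n\subset\n^2$ and $w^2\in\n^2$. This gives the statements on $\m$. The same equations show that the algebra they define is spanned by $P$ and $w$, so it is $P^+$. In the quasi-homogeneous case take $a,b,c$ homogeneous.
\end{proof}

\begin{prop}\label{suff}
Let $P$ be quasi-homogeneous, with $x,y$ homogeneous. Let $R=P$, or let $R=P^+$ with $P$ of multiplicity at least $3$. Then the orbit of $[x\,dy]$ is open in $H(R)$.
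\end{prop}

\begin{proof}
Put $\sigma=|x|\,x\,dy-|y|\,y\,dx$ and $\kappa=|x|+|y|$. Then $[\sigma]=\kappa[x\,dy]$. For $hE\in\cD$, formula \eqref{Lie} gives
\begin{equation}\label{hE}
\cL_{hE}[x\,dy]=\big[\,|x|\,(hx)\,dy-|y|\,(hy)\,dx\,\big].
\end{equation}
For $h\in P$ the right side is $[h\sigma]$. We have $d(h\sigma)=(Eh+\kappa h)\,dx\wedge dy$, and $E+\kappa$ is invertible on $\C\{x,y\}$. So every $1$-form in $x,y$ is the sum of some $h\sigma$ and an exact form. Thus the tangent space to the orbit contains the image $H'$ of $H(P)$ in $H(R)$. This settles the case $R=P$.

Let $R=P^+$. The space $H(R)$ is spanned by the classes $[g\,dh]=-[h\,dg]$ with $g,h\in\n\oplus\C w$. The form $w\,dw$ is exact. For $g\in\n^2$ the form $w\,dg=wg_x\,dx+wg_y\,dy$ has coefficients in $w\n\subset P$. Hence $H(R)/H'$ is spanned by $[w\,dx]$ and $[w\,dy]$.

Let $\varphi$ be a linear function on $\n/\n^2$. The map $g\mapsto\varphi(g)w$ is a homomorphism $\n\to K/P$. By injectivity there is $h\in K$ with
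$$hg\equiv\varphi(g)w \pmod P\qquad\text{for all }g\in\n .$$
Then $h\m\n\subset h\n^2\subset P$, so $h\m\subset R$. The ideal $h\m$ is not the whole of $R$, since $\m$ is not principal. Therefore $h\m\subset\m$, and $hE\in\cD$ by Lemma \ref{der}. Modulo $H'$, the class \eqref{hE} equals
$$|x|\,\varphi(x)\,[w\,dy]-|y|\,\varphi(y)\,[w\,dx].$$
As $\varphi$ is arbitrary, the tangent space is all of $H(R)$.
\end{proof}

\begin{lem}\label{triple}
Let $R=P$ be a plane curve of multiplicity at least $3$, and let $M$ be the kernel of $H\to\Lambda^2V$. Then $G$ has no open orbit in $M$.
\end{lem}

\begin{proof}
The derivatives $F_x,F_y$ have order at least $2$. So $d$ maps $M$ onto the $2$-dimensional space $\n\Omega^2_P/\n^2\Omega^2_P=V\otimes\Lambda^2V$.

The curve is plane and is not a node, so $s=1$ in Lemma \ref{split} and $\dim\T\le1$. If $\T$ is trivial, Lemma \ref{open} gives the claim, since $M_U\ne0$. Otherwise $P$ is quasi-homogeneous. By Lemma \ref{der}, $\fu$ comes from fields $hE$ with $h$ in the maximal ideal of $P^+$. For these $h$ we have $h\n\subset\n^2$ by Lemma \ref{P+}. So $\fu$ acts trivially on $V$, and $\dim M_U\ge2$. Lemma \ref{open} again gives the claim.
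\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

By Theorem \ref{Darboux}, the classes of symplectic forms on $\C^{2n}$ form a nonempty invariant Zariski open subset of $H$. So (1) holds if and only if $G$ has an open orbit in $H$. Such an orbit is unique. Proposition \ref{suff} therefore gives $(3)\Rightarrow(1)$ and the last statement of the theorem. The implication $(1)\Rightarrow(2)$ holds because $H\to\Lambda^2V$ is an equivariant surjection.

It remains to prove $(2)\Rightarrow(3)$. We use two lemmas.

\begin{lem}\label{step1}
Suppose that $G$ has an open orbit in $\Lambda^2V$. Then $R$ is quasi-homogeneous. For a suitable grading the open orbit contains an element $x\wedge y$ with $x,y\in\m$ homogeneous. Moreover one of the following holds.
\begin{enumerate}
\item[(a)] $s=\dim\T=1$, and $|x|\le|y|$ are smaller than all other degrees in $V$.
\item[(b)] $s=2$, and at least one of $R_1,R_2$ is smooth.
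\item[(c)] $s=3$, and $C$ is the union of three coordinate axes.
\end{enumerate}
\end{lem}

\begin{proof}
We have a decomposition of $G$-modules
$$\Lambda^2V=\bigoplus_j\Lambda^2V_j\ \oplus\ \bigoplus_{i<j}V_i\otimes V_j .$$
Every nonzero summand contributes to $(\Lambda^2V)_U$. A group of type (2) in Lemma \ref{split} would contribute the weight $0$ through $\Lambda^2V_j$, which Lemma \ref{open} excludes. So all the $R_j$ are quasi-homogeneous. Then $R$ is quasi-homogeneous too, and we may rescale the gradings of the $R_j$ independently.

Let $\nu$ be the number of singular $R_j$. By Lemma \ref{open},
\begin{equation}\label{count}
\binom s2+\nu\ \le\ \dim(\Lambda^2V)_U\ \le\ \dim\T\ \le\ s .
\end{equation}
Since $R$ is singular, $(s,\nu)$ is one of $(1,1)$, $(2,0)$, $(2,1)$, $(3,0)$. The case $(2,0)$ is the node, for which the lemma is clear.

In the other cases equality holds throughout \eqref{count}. So each nonzero summand contributes exactly one dimension. Since $\fu$ raises degrees, the part of lowest degree in each summand is a line that maps onto this contribution. By Lemma \ref{open}, a sum of nonzero vectors, one from each of these lines, lies in the open orbit.

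If $s=1$, the line is spanned by $x\wedge y$, where $x,y$ are the two homogeneous generators of lowest degrees. As it is a line, all other generators have greater degree.

If $s=2$, let $R_1$ be singular and $R_2=\C\{z\}$. The line in $V_1\otimes V_2$ is spanned by $x\wedge z$, where $x$ is the unique generator of lowest degree in $R_1$. The line in $\Lambda^2V_1$ is then spanned by some $x\wedge y_1$ with $y_1$ homogeneous. Choose the gradings so that $|z|=|y_1|$, and put $y=y_1+z$.

If $s=3$, give the three coordinates degree $1$ and take $(z_1+z_2)\wedge(z_2+z_3)$.
\end{proof}

\begin{lem}\label{step2}
Let $R$ be quasi-homogeneous and let $x,y\in\m$ be homogeneous. Suppose that the orbit of $x\wedge y$ is open in $\Lambda^2V$. Then the subalgebra $P=\C\{x,y\}$ of $R$ is a quasi-homogeneous plane curve. Either $R=P$, or $P$ has multiplicity at least $3$ and $R=P^+$.
\end{lem}

\begin{proof}
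By Lemma \ref{der}, every element of $\Lambda^2V$ has the form
\begin{equation}\label{tan}
|x|\,(hx)\wedge y+|y|\,x\wedge(hy),\qquad h\m\subset\m .
\end{equation}
So $\Lambda^2V=x\wedge V+y\wedge V$, which forces $\dim V\le3$. If $\dim V=2$, then $R=P$.

Let $\dim V=3$ and complete $x,y$ to a basis by an element $w\in\m$. Put
$$N=\C x+\C y+\m^2,\qquad Q=\C x^2+\C xy+\C y^2+\m^3 .$$
Both $x\wedge w$ and $w\wedge y$ have the form \eqref{tan}. So there are $h_1,h_2\in K$ with
$$h_1x\in N,\qquad h_1y\in w+N,\qquad h_2x\in w+N,\qquad h_2y\in N .$$
Note that $N^2\subset Q$. We use three identities in the commutative ring $K$.
\begin{itemize}
\item The identity $x(h_1y)=y(h_1x)$ gives $xw\in Q$.
\item The identity $y(h_2x)=x(h_2y)$ gives $yw\in Q$. Hence $wN\subset Q$.
\item The identity $(h_1y)(h_2x)=(h_1x)(h_2y)$ then gives $w^2\in Q$.
\end{itemize}
Therefore $\m^2=Q$.

By Nakayama's lemma $\m^2=(x,y)^2R$. So $R$ is a finite $P$-module and $\m^3\subset\n\m^2$, where $\n$ is the maximal ideal of $P$. Thus $\m^2=\n^2+\n\m^2$, and Nakayama's lemma over $P$ gives $\m^2=\n^2$. We conclude that $R=P\oplus\C w$.

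In particular $P$ is a reduced plane curve with the same normalization as $R$. It is quasi-homogeneous because $x$ and $y$ are homogeneous. Its multiplicity is at least that of $R$, which is at least $\dim V=3$. By Lemma \ref{P+}, $R=P^+$.
\end{proof}

Lemmas \ref{step1} and \ref{step2} give $(2)\Rightarrow(3)$. This completes the proof of Theorem \ref{main}. \qed

\section{Curves with finitely many symplectic singularities}\label{fin}

In Table \ref{tab} each symplectic singularity is given by its Liouville class. By Theorem \ref{Darboux} the class determines the embedding, and its rank determines the dimensions in which it occurs.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|c|l|l|l|l|}
\hline
 & curve & Liouville class & $\ms$ & simple\\ \hline
1 & $A_k:\ y^2=x^{k+1}$ & $x^{j+1}dy,\ \ 0\le j\le k$ & $j$ & all\\ \hline
2 & three axes & $x\,dy+y\,dz+z\,dx,$ & $0,1,2,3$ & all\\
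 & $(A_1\vee L)$ & $x\,dy+y\,dz,\ \ x\,dy,\ \ 0$ & & \\ \hline
3 & $A_k\vee L,\ k\ge2$ & $x^{j+1}dy+\ell\,dz,$ & $j,\ j+1,\ j+2$ & all if $k=2$,\\
 & & $0\le j\le k,\ \ \ell=x,y,0$ & & $\ell=x$ if $k>2$\\ \hline
4 & $(x,y,w)=(t^3,t^4,t^5)$ & $x\,dy,\ \ x\,dw,\ \ y\,dw,$ & $0,1,\dots,5$ & all\\
 & & $x^2dy,\ \ x^2dw,\ \ 0$ & & \\ \hline
5 & $D_k,E_6,E_7,E_8,E_7^+,E_8^+$ & $x\,dy$ & $0$ & this class\\ \hline
\end{tabular}
\end{center}
\caption{Rows 1--4: all classes on the curves of Theorem \ref{finite}. Last column: all simple singular curves.}\label{tab}
\end{table}

\begin{prop}\label{orbits}
For the curves in rows 1--4, the table contains exactly one class from each orbit of $\Aut R$ in $H$.
\end{prop}

\begin{proof}
For $A_k$ the space $H$ has the basis $[x^j\sigma]$, $0\le j<k$, with $\sigma$ as in Proposition \ref{suff}. The field $x^iE$ takes $[x^j\sigma]$ to a nonzero multiple of $[x^{i+j}\sigma]$. So the orbit of a class is determined by its lowest nonzero term. For $k\ge2$ this follows from Lemma \ref{open}, and for $k=1$ it is clear.

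For $(t^3,t^4,t^5)$ the space $H$ has one basis element in each degree $7,\dots,11$. The Lie derivatives computed in \cite[Section 7]{D} take each of these to all those of higher degree. The same argument applies.

Let $R$ be the algebra of $A_k\vee L$, and let $R_1$ be that of $A_k$, with maximal ideal $\m_1$ and $V_1=\m_1/\m_1^2$. From $z\m_1=0$ we get $\m_1^2\,dz=0$ and $z^2d\m_1=0$. Hence
$$H(R)=H(R_1)\oplus V_1\,dz .$$
For $k=1$ this is $\Lambda^2V$. Scalings and permutations of the three axes leave four orbits.

For $k\ge2$ the automorphisms of $R$ preserve both summands, and they preserve the line $\C y\subset V_1$, since $y^2\in\m_1^3$. So the listed classes are inequivalent. To reach them, first normalize the component in $H(R_1)$. The Hamiltonian field $X=2y\,\partial_x+(k+1)x^k\partial_y$ satisfies $i_X(dx\wedge dy)=dF$, so it acts trivially on $H(R_1)$. On $V_1$ its flow adds multiples of $y$ to $x$. This flow and a scaling of $z$ reduce the second component to $x\,dz$, $y\,dz$ or $0$.
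\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Sufficiency follows from Theorem \ref{Darboux} and Proposition \ref{orbits}.

Conversely, suppose that there are finitely many classes. Then one orbit is open, so Theorem \ref{main} gives $\dim V\le3$. Since $n\ge3$, every element of $H$ occurs in $\C^{2n}$. Hence $G$ has finitely many orbits in $H$, and it has an open orbit in every submodule of $H$.

If $C$ is a plane curve, it has multiplicity $2$ by Lemma \ref{triple}. So it is $A_k$.

Let $\dim V=3$, and consider the cases of Lemma \ref{step1}. Case (c) is $A_1\vee L$. In case (b), one of the two algebras is smooth and the other, say $R_1$, is a singular plane curve. The equivariant surjection $H(R)\to H(R_1)$ shows that $R_1$ also has finitely many orbits. So $C=A_k\vee L$.

In case (a) we have $R=P^+$ with $|x|\le|y|<|w|$. By \eqref{plus},
$$|F|=|x|+|y|+|w| .$$
Let $H_{\ge d}$ be the sum of the homogeneous parts of $H$ of degrees at least $d$. By Lemma \ref{open}, $\dim(H_{\ge d})_U\le1$. So any nonzero element of $H_d$ generates $H_{\ge d}$ as a $\fu$-module.

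The ideal $I$ of $C$ in $\C\{x,y,w\}$ is generated by \eqref{plus}. So $I\Omega^1$ has no elements of degree less than $2|x|+|w|$. By \eqref{H}, the class $[x^2dy]$, which has degree $2|x|+|y|$, is nonzero. It lies in the kernel of $H\to\Lambda^2V$. Hence this kernel contains $H_{\ge2|x|+|y|}$.

Since $y\wedge w\ne0$, we get $|y|+|w|<2|x|+|y|$. Thus $|y|<|w|<2|x|$, and
$$|x|+2|y|<|F|<3|x|+|y| .$$
The only monomials of order at least $3$ whose degree can lie in this range are $y^3$ and $x^4$. As $F$ is reduced, both occur in it. So $P=E_6$ and $C=(t^3,t^4,t^5)$.
\end{proof}

\section{Simple symplectic singularities}\label{sim}

Put $W=\C^{2n}$ and $J=\m\bar R=\prod_i t_i^{m_i}\C\{t_i\}$. Then $\dim J/J^2=e$. We regard $f$ as an element of $W\otimes J$. The dimension $o$ of the osculating space is the rank of $f$ in $W\otimes J/J^2$. It equals the dimension of the image of $\m$ in $J/J^2$.

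For $g\in W\otimes J$ with Darboux components $p_i,q_i$ put
$$B(g)=\sum p_i\wedge q_i\in\Lambda^2(J/J^2).$$
Modulo $J^2$ a symplectomorphism acts on $g$ through its linear part, so it preserves $B(g)$. If $o=2$, then $B(f)\ne0$ exactly when the osculating plane is symplectic.

The reparameterizations act on $J/J^2$, and hence on $J^2/J^3$, through a group $\Gamma$ of dimension $e$. This group is transitive on the generators of $J/J^2$. Permutations of the branches do not affect finiteness, and we ignore them.

\begin{prop}\label{nonsimple}
The curve is not simple in each of the following cases:
\begin{enumerate}
\item $e\ge4$;
\item $e=3$ and $o=1$;
\item $e=3$, $o=2$ and $B(f)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The image of the polynomial map $B$ contains all decomposable bivectors, which form a variety of dimension $2e-3>e$. So the image of any neighbourhood of $f$ has dimension greater than $e$. It cannot be covered by finitely many $\Gamma$-orbits.

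(2) We have $f\equiv v\,x$ modulo $J^2$, where $v\in W$ and $x$ generates $J$. To each $g$ with $g\equiv v\,x$ modulo $J^2$ assign
$$\eta(g)=\omega(v,g)\in J^2/(J^3+\C x^2).$$
This space has dimension $2$, and $\eta$ takes all values close to $\eta(f)$ on multigerms close to $f$.

Suppose that $\Phi\circ g=g'\circ\varphi$ for two such multigerms, where $\Phi$ is a symplectomorphism with linear part $A$. Then $Av=cv$ and $\varphi^*x\equiv cx$ modulo $J^2$, for some $c\ne0$. Modulo $J^3$ the nonlinear terms of $\Phi$ contribute only multiples of $x^2$. Hence $\varphi^*\eta(g')=c^{-1}\eta(g)$.

The stabilizer of the line $\C x$ in $\Gamma$ has dimension $1$, and $c$ is a character of it. So the values of $\eta$ on one symplectic class lie on a curve. Therefore every neighbourhood of $f$ meets infinitely many classes.

(3) We have $f\equiv v_1x+v_2y$ modulo $J^2$, with $v_1,v_2$ independent and $\omega(v_1,v_2)=0$. Simplicity is an open condition, so we may perturb $x$ and $y$. The algebra $\bar R/J$ has dimension $3$ and is generated by one element. So we may assume that $x$ generates $J$ and that $x^2,xy,y^2$ span $J^2/J^3$.

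Choose linear coordinates on $W$ adapted to $v_1,v_2$. We may then take $x,y$ to be two components of $f$, and the other components lie in $J^2$. By Nakayama's lemma $J^2=\n^2$, where $\n$ is the maximal ideal of $\C\{x,y\}\subset\bar R$. Thus $C$ is a plane curve of multiplicity $3$ with isotropic tangent plane. Its Liouville class lies in the space $M$ of Lemma \ref{triple}.

Every nearby class in $M$ is the class of a nearby symplectic form. By the Darboux theorem with parameters, it is the class of a nearby multigerm with the same algebra. By Lemma \ref{triple} these classes fall into infinitely many orbits.
\end{proof}

We recall the classification of curves of finite Cohen--Macaulay type, that is, of curves with finitely many indecomposable torsion free modules (\cite{DR}, \cite{GK}; see also \cite[Chapter 4]{LW}). The following conditions are equivalent:
\begin{itemize}
\item $R$ has finite Cohen--Macaulay type;
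\item $e\le3$ and $\dim J/(\m+J^2)\le1$;
\item $R$ is smooth or is one of $A_k$, $D_k$, $E_k$, $D_k^+$, $E_k^+$.
\end{itemize}
Note that $\dim J/(\m+J^2)=e-o$.

\begin{proof}[Proof of Theorem \ref{simple}]
Proposition \ref{nonsimple} shows that the criterion is necessary.

Suppose that $f$ satisfies it. A nearby multigerm either has multiplicity at most $2$, or has the same orders $m_i$ as $f$. In the latter case the condition ``$o=3$ or $B\ne0$'' is open. So all nearby multigerms satisfy the criterion, and hence have finite Cohen--Macaulay type. Their $\delta$-invariants are bounded by semicontinuity. So only finitely many local algebras occur near $f$.

It remains to show that each algebra carries only finitely many classes satisfying the criterion. A smooth curve has one class. For $A_k$, for $D_k^+=A_{k-3}\vee L$ and for $E_6^+=(t^3,t^4,t^5)$ we apply Proposition \ref{orbits}.

The remaining algebras are $D_k$, $E_k$, $E_7^+$ and $E_8^+$. They have $o=2$, and by Theorem \ref{main} they have an open orbit in $H$. None of them is the union of a curve and a line with independent Zariski tangent spaces, so they fall under case (a) of Lemma \ref{step1}. Hence $\dim H_U=\dim\T=1$.

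The invariant $B$ is the image of the Liouville class under the equivariant map $H\to\Lambda^2V\to\Lambda^2(J/J^2)$. Since $o=2$, the image of this map is a line, so its kernel is $\fu H$. By Lemma \ref{open}, the classes with $B\ne0$ form the open orbit, which is the orbit of $[x\,dy]$. Thus $f$ is simple.

The last column of Table \ref{tab} follows. Indeed, $A_1\vee L$, $A_2\vee L$ and $E_6^+$ have $o=3$. For $A_k\vee L$ with $k>2$ we have $o=2$, and $B\neq 0$ exactly when $\ell=x$.

The criterion does not change when the ambient space is enlarged, so simple curves are stably simple. It implies finite Cohen--Macaulay type. Conversely, every singular curve of finite Cohen--Macaulay type appears in Table \ref{tab} with a simple class.
\end{proof}

\begin{thebibliography}{LDW}

\bibitem[A]{A} V. I. Arnold, \emph{First steps of local symplectic algebra}, Amer. Math. Soc. Transl. Ser. 2, vol. 194 (1999), 1--8.

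\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{On deformations of monomial curves}, Lecture Notes in Math. 777, Springer, 1980, 205--220.

\bibitem[D]{D} W. Domitrz, \emph{Local symplectic algebra of quasi-homogeneous curves}, arXiv:0805.4569.

\bibitem[DJZ]{DJZ} W. Domitrz, S. Janeczko, M. Zhitomirskii, \emph{Symplectic singularities of varieties: the method of algebraic restrictions}, J. Reine Angew. Math. 618 (2008), 197--235.

\bibitem[DT]{DT} W. Domitrz, \.Z. Tr\c{e}bska, \emph{Symplectic $T_7$, $T_8$ singularities and Lagrangian tangency orders}, arXiv:1001.3351.

\bibitem[DR]{DR} Yu. A. Drozd, A. V. Roiter, \emph{Commutative rings with a finite number of indecomposable integral representations}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 783--798.

\bibitem[Gi]{Gi} A. B. Givental, \emph{Singular Lagrangian varieties and their Lagrangian mappings}, J. Soviet Math. 52 (1990), 3246--3278.

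\bibitem[Gr]{Gr} G.-M. Greuel, \emph{Der Gau{\ss}-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. 214 (1975), 235--266.

\bibitem[GK]{GK} G.-M. Greuel, H. Kn\"orrer, \emph{Einfache Kurvensingularit\"aten und torsionsfreie Moduln}, Math. Ann. 270 (1985), 417--425.

\bibitem[IJ]{IJ} G. Ishikawa, S. Janeczko, \emph{Symplectic bifurcations of plane curves and isotropic liftings}, Q. J. Math. 54 (2003), 73--102.

\bibitem[K]{K} P. A. Kolgushkin, \emph{Classification of simple multigerms of curves in a space with symplectic structure}, St. Petersburg Math. J. 15 (2004), 103--126.

\bibitem[LW]{LW} G. J. Leuschke, R. Wiegand, \emph{Cohen--Macaulay representations}, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

\bibitem[LDW]{LDW} F. A. B. Lira, W. Domitrz, R. Wik Atique, \emph{Symplectic singularity of curves with semigroups $(4,5,6,7)$, $(4,5,6)$ and $(4,5,7)$}, arXiv:1603.02319.

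\bibitem[S]{S} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem[V]{V} A. N. Varchenko, \emph{Local classification of volume forms in the presence of a hypersurface}, Funct. Anal. Appl. 19 (1985), 269--276.

\end{thebibliography}

\end{document}
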